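\documentclass[leqno]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\lw}{\operatorname{lw}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}[1][Proof]{\par\noindent\textsc{#1.} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Newton polytopes and covering gonalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the relation between gonality and lattice width from curves to hypersurfaces of any dimension. Consider a non-degenerate Laurent polynomial in $n$ variables whose Newton polytope has lattice width $w$. As soon as $w$ exceeds a bound that is polynomial in $n$, we prove that the covering gonality and the degree of irrationality of its zero locus lie between $w-n+1$ and $w$. For the covering gonality both ends are attained, and we obtain an exact combinatorial formula for $n\leq 4$, which is the whole range in which such a formula can exist. In every dimension, both invariants equal $w$ unless the polytope projects into a standard triangle of side $w+n-1$.
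\end{abstract}

\section{Introduction}

The gonality of a complex curve measures how far the curve is from being rational. For an irreducible variety $X$ of higher dimension it has two standard counterparts. The \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$. The \emph{covering gonality} $\cg(X)$ is the least $c$ such that a general point of $X$ lies on an irreducible curve of gonality at most $c$. One has $\cg(X)\leq\irr(X)$, and for a curve both are the gonality. We refer to \cite{BDELU} for background.

Let $n\geq2$, and let $f\in\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ be irreducible, with zero locus $U(f)$ in the torus $\TT^n=(\CC\setminus\{0\})^n$. Its Newton polytope $\Delta$ is always assumed to be $n$-dimensional. We call $f$ \emph{non-degenerate} if for every face $\tau$ of $\Delta$, including $\Delta$, the part $f_\tau$ of $f$ supported on $\tau$ has no zero in $\TT^n$ in common with all its partial derivatives. This holds for generic coefficients. For a bounded non-empty set $B\subset\RR^n$, write $h_B(u)=\sup_{m\in B}\langle m,u\rangle$. The \emph{lattice width} of a convex body $B$ is
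\[ \lw(B)=\min_{u\in\ZZ^n\setminus\{0\}}\bigl(h_B(u)+h_B(-u)\bigr). \]
Let $\Sigma_k\subset\RR^k$ be the standard simplex, and let $\Upsilon$ be the triangle with vertices $(-1,-1)$, $(1,0)$, $(0,1)$. For curves, everything is known.

\begin{theorem}[Castryck--Cools, Kawaguchi]\label{curves}
If $n=2$ and $f$ is non-degenerate, then $U(f)$ has gonality $\lw(\Delta)$, except when $\Delta$ is unimodularly equivalent to $2\Upsilon$ or to $d\Sigma_2$ with $d\geq2$. In these cases it has gonality $\lw(\Delta)-1$.
\end{theorem}

\begin{proof}
The upper bound is the main theorem of \cite{CC12}, where generic equality was conjectured. Equality is proved in \cite{Kaw} and \cite{CC17}.
\end{proof}

Our purpose is to carry this over to all $n$. Two pieces of notation are needed. For $1\leq k\leq n$, let $d_k(\Delta)$ be the least $d$ for which some surjective affine map $\ZZ^n\to\ZZ^k$, extended to $\RR^n$, sends $\Delta$ into $d\Sigma_k$. Thus
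\[ \lw(\Delta)=d_1(\Delta)\leq d_2(\Delta)\leq\dots\leq d_n(\Delta), \]
the last term being the lattice size studied for polygons in \cite{CC15}. We put
\[ \gamma(\Delta)=\min_{1\leq k\leq n}\bigl(d_k(\Delta)-k+1\bigr). \]
Next, by Khinchine's flatness theorem there is an integer $\varphi=\varphi_n$ such that every convex body in $\RR^n$ of lattice width at least $\varphi$ has a lattice point in its interior. Fix one, and set
\[ W_n=\bigl(40(n+1)\varphi\bigr)^2. \]
By \cite{RR} one can take $\varphi=O(n\log^3n)$, so that $W_n=O(n^4\log^6n)$. A linear bound for $\varphi$ is announced in \cite{Flat}.

\begin{theorem}\label{main}
If $f$ is non-degenerate and $\lw(\Delta)\geq W_n$, then
\[ \lw(\Delta)-n+1\ \leq\ \gamma(\Delta)\ \leq\ \cg(U(f))\ \leq\ \irr(U(f))\ \leq\ \lw(\Delta). \]
\end{theorem}

\begin{theorem}\label{exact}
Suppose that $f$ is non-degenerate and $\lw(\Delta)\geq W_n$.
\begin{itemize}
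\item[\emph{(a)}] If the minimum defining $\gamma(\Delta)$ is attained at some $k\leq4$, in particular if $n\leq4$, then $\cg(U(f))=\gamma(\Delta)$.
\item[\emph{(b)}] If it is attained only at $k=1$, in particular if $d_2(\Delta)\geq\lw(\Delta)+n$, then
\[ \cg(U(f))=\irr(U(f))=\lw(\Delta). \]
Moreover, every dominant rational map $U(f)\dashrightarrow\PP^{n-1}$ of this degree is given by $n-1$ monomials, up to a birational transformation of $\PP^{n-1}$.
\end{itemize}
\end{theorem}

Part (b) applies, for instance, to all centrally symmetric polytopes of lattice width at least $W_n$. The bound $\lw(\Delta)-n+1$ for the covering gonality is attained for every $n$ and every lattice width in the range of the theorem. The restriction $n\leq 4$ is also optimal, because for $n\geq5$ the covering gonality is not a function of $\Delta$.

Without any hypothesis on the width, Theorem~\ref{main} gives
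\[ \lw(\Delta)-W_n<\cg(U(f))\leq\irr(U(f))\leq\lw(\Delta) \]
for every non-degenerate $f$. So in each dimension the lattice width determines both invariants up to a bounded error. We have not been able to prove the sharp constant $n-1$ for widths below $W_n$. For $n=2$, we recover Theorem~\ref{curves} only for wide polygons.

Earlier results for $n\geq3$ concern special polytopes. For smooth hypersurfaces in $\PP^n$, corresponding to $d\Sigma_n$, the bound $\cg\geq d-n+1$ is due to Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU}, after \cite{LP,BCD}. Very general hypersurfaces in $\PP^n$ are treated in \cite{BCFS}, and those in a product of two projective spaces by Hiault \cite{Hia}. The closest work is that of Levinson, Stapleton and Ullery \cite{LSU} and of Lebovitz and Stapleton \cite{LS}. Together, these papers give $\irr(U(f))=\lw(\Delta)-O(1)$ for the large multiples $\Delta$ of a \emph{fixed} smooth polytope $\Delta_0$. Both the threshold and the error term there depend on $\Delta_0$.

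From \cite{LSU} we borrow the outline of the argument: put a curve through a general fibre by means of the Cayley--Bacharach property, and then study the remaining intersection of that curve with the hypersurface. We add two things. The flatness theorem supplies a projective embedding adapted to $\Delta$, which makes all estimates uniform. A count of the poles of a logarithmic form then forces the curve to be rational and gives the exact constant.

Here is the plan of the article.

In Section~\ref{upper}, we prove the upper bounds and the two claims of optimality.

In Sections~\ref{torus} and~\ref{shrunken}, we develop the combinatorics, first of curves of small degree in $\TT^n$ and then of the embedding.

In Sections~\ref{forms} and~\ref{points}, we collect what we need about differential forms and about finite sets in projective space.

In Section~\ref{lower}, we prove Theorems~\ref{main} and~\ref{exact}.

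In Section~\ref{small}, we discuss the polytopes that these theorems leave out.

\section{Projections and upper bounds}\label{upper}

Non-degeneracy plays no role in the three lemmata of this section.

\begin{lemma}\label{monomial}
Let $u\in\ZZ^n$ be primitive. The function field of $U(f)$ has degree $h_\Delta(u)+h_\Delta(-u)$ over the subfield generated by the monomials $x^m$ with $\langle m,u\rangle=0$. In particular, $\irr(U(f))\leq\lw(\Delta)$.
\end{lemma}

\begin{proof}
We argue as in \cite{CC12}. After a monomial change of coordinates, $u=(0,\dots,0,1)$. Up to a power of $x_n$, our $f$ is then a polynomial in $x_n$ of degree $h_\Delta(u)+h_\Delta(-u)>0$ with non-zero constant term. It is irreducible over $\CC(x_1,\dots,x_{n-1})$ by Gauss's lemma.
\end{proof}

The other terms in $\gamma(\Delta)$ come from cones of lines with high contact, as in \cite{LP,BCFS}.

\begin{lemma}\label{cone}
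Let $G$ be a form of degree $d\geq k\geq2$ on $\PP^k$, and let $x$ be a zero of $G$. Suppose that $x$ lies on a cone $R$ over a line or a smooth conic, with vertex $p\neq x$, and that $G$ vanishes to order at least $k-1$ at $p$ along every line of the ruling. Then $x$ lies on an irreducible curve in $\{G=0\}$ of gonality at most $d-k+1$.
\end{lemma}

\begin{proof}
If $G$ vanishes on the line $px$, take this line. Otherwise $R\cap\{G=0\}$ has pure dimension one, and a component through $x$ is not a line of the ruling. Projection from $p$ maps this component to a rational curve with degree at most $d-(k-1)$.
\end{proof}

\begin{lemma}\label{upperfour}
If $k\leq\min\{n,4\}$ and $d=d_k(\Delta)\geq k$, then $\cg(U(f))\leq d-k+1$.
\end{lemma}

\begin{proof}
For $k=1$ use Lemma~\ref{monomial}, so let $k\geq2$. After a monomial change of coordinates and multiplication by a monomial, $f$ is a polynomial of degree at most $d$ in $x_1,\dots,x_k$. Given a point of $U(f)$, fix its last $n-k$ coordinates and homogenize. This gives a form $G$ of degree $d$ on $\PP^k$, possibly zero, together with a zero $x$.

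Write $G(p+ty)=\sum_it^iG_i(p,y)$. The $k-1$ equations
\[ G_0(p,x)=\dots=G_{k-2}(p,x)=0 \]
have a positive-dimensional set of solutions $p\in\PP^k$, so they have a solution $p\neq x$. In the $\PP^{k-1}$ of lines through $p$, those along which $G$ vanishes to order at least $k-1$ at $p$ are cut out by forms of degrees $1,\dots,k-2$. Because $k\leq4$, every point of this locus lies on a line or a smooth conic inside the locus. Apply this to the point $px$ and use Lemma~\ref{cone}.
\end{proof}

\noindent\textbf{Example.} Let $d\geq n$ and $f=1+H$, where $H=x_1^d+\dots+x_n^d$. Then $f$ is non-degenerate and $\Delta=d\Sigma_n$ has lattice width $d$. Let $y\in U(f)$. The condition that $t^{n-1}$ divide $H(p+ty)$ amounts to $n-1$ equations on $p\in\PP^{n-1}$, so it has a solution. This $p$ is not proportional to $y$, since $H(y)=-1$. On the plane in $\PP^n$ spanned by $(1:0)$, $(0:p)$ and $(0:y)$, the form $x_0^d+H$ has multiplicity at least $n-1$ at $(0:p)$. The plane contains $(1:y)$, so Lemma~\ref{cone} gives
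\[ \cg(U(f))\leq d-n+1. \]
Hence the constant $n-1$ in Theorem~\ref{main} cannot be lowered. On the other hand, by \cite{BCFS} a very general hypersurface of degree $d\geq2n$ in $\PP^n$ has covering gonality at least $d-\lfloor(\sqrt{16n-7}-1)/2\rfloor$. For $n\geq5$ this exceeds $d-n+1$, so the covering gonality is then not determined by the Newton polytope.

\section{Curves of small degree in the torus}\label{torus}

In this section and the next, the ground field is any algebraically closed field of characteristic zero. From now on we write $w=\lw(\Delta)$.

Let $Z\subset\TT^n$ be an irreducible closed curve with smooth projective model $\tilde Z$. For $q\in\tilde Z$, define $u_q\in\ZZ^n$ by
\[ \ord_q(x^m)=-\langle m,u_q\rangle\qquad(m\in\ZZ^n). \]
The finitely many points with $u_q\neq0$ are those that do not map to $\TT^n$. We call them the \emph{punctures}. There are at least two of them, and $\sum_qu_q=0$. For a bounded non-empty set $B\subset\RR^n$ we put
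\[ \deg_BZ=\sum_qh_B(u_q). \]
As a function of $B$, this is monotone, invariant under translation, and homogeneous under positive dilation. If $A\subset\ZZ^n$ is a finite set whose differences generate $\ZZ^n$, then $\iota_A:x\mapsto(x^a)_{a\in A}$ embeds $\TT^n$ in $\PP^{|A|-1}$, and the closure of $\iota_A(Z)$ has degree $\deg_AZ$.

The next lemma describes the punctures when $\deg_\Delta Z$ is close to its minimum. Part (a) is essentially the lower bound of \cite{LS}.

\begin{lemma}\label{balanced}
Let $u_1,\dots,u_r\in\ZZ^n\setminus\{0\}$, with $r\geq2$, have sum zero, and let $e=\sum_ih_\Delta(u_i)$.
\begin{itemize}
\item[\emph{(a)}] One has $e\geq w$.
\item[\emph{(b)}] If $e<2w$, then $u_1,\dots,u_{r-1}$ are linearly independent. In particular, $r\leq n+1$.
\item[\emph{(c)}] If $e<(1+1/n)w$, then $u_1,\dots,u_{r-1}$ are part of a basis of $\ZZ^n$, and $e\geq d_{r-1}(\Delta)$.
\end{itemize}
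\end{lemma}

\begin{proof}
The function $h=h_\Delta$ is sublinear. So if $\sum a_iu_i=0$ with all $a_i\geq0$ and some $a_l=1$, then
\begin{equation}\label{sublinear}
\sum_ia_ih(u_i)\geq h(u_l)+h(-u_l)\geq w.
\end{equation}
Taking all $a_i=1$ gives (a).

If $u_1,\dots,u_{r-1}$ are dependent, there is a relation $\sum a_iu_i=0$ whose coefficients are not all equal. Adding a constant and rescaling, we can assume $\min a_i=0$ and $\max a_i=1$. Apply (\ref{sublinear}) to $(a_i)$ and to $(1-a_i)$ and add. This gives $e\geq2w$, proving (b).

For (c), note that (b) applies, and let $\Lambda$ be the lattice generated by the $u_i$. Suppose that there are real $a_1,\dots,a_r$ with $u=\sum a_iu_i\in\ZZ^n\setminus\Lambda$. This property persists if we add integers to the $a_i$, or add one real constant to all of them. Any $r$ points of the circle $\RR/\ZZ$ leave a gap of length at least $1/r$, so we can assume $0\leq a_i\leq\lambda:=1-1/r$. Since $u\neq0$ and $-u=\sum(\lambda-a_i)u_i$, we find
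\[ w\leq h(u)+h(-u)\leq\lambda e\leq\frac{n}{n+1}\,e, \]
contrary to the hypothesis. So $\Lambda$ is saturated, and $u_1,\dots,u_{r-1}$ are part of a basis. Finally, the $r$ integral affine functions $m\mapsto h(u_i)-\langle m,u_i\rangle$ are non-negative on $\Delta$ and have sum $e$. The first $r-1$ of them define a surjection $\ZZ^n\to\ZZ^{r-1}$ sending $\Delta$ into $e\Sigma_{r-1}$.
\end{proof}

\section{Lattice points in a shrunken polytope}\label{shrunken}

A wide polytope need not be a multiple of a smaller lattice polytope. As a substitute we shrink it by a real factor. Let $\Delta^\circ$ be the interior of $\Delta$, and put
\[ Q=\frac{\varphi}{w}\,\Delta^\circ,\qquad A_b=bQ\cap\ZZ^n\quad(b\in\RR,\ b\geq2). \]
By the choice of $\varphi$, every translate of $Q$ contains a lattice point.

\begin{lemma}\label{embedding}
Let $b\geq2$ and $A=A_b$.
\begin{itemize}
\item[\emph{(a)}] The differences of elements of $A$ generate $\ZZ^n$.
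\item[\emph{(b)}] A point of $\PP^{|A|-1}$ with non-zero coordinates lies in $\iota_A(\TT^n)$ if and only if it satisfies all equations $X_{a_1}X_{a_2}=X_{a_3}X_{a_4}$ with $a_1+a_2=a_3+a_4$.
\item[\emph{(c)}] Every irreducible curve $Z\subset\TT^n$ satisfies
\[ (b-n-1)\frac{\varphi}{w}\deg_\Delta Z\ \leq\ \deg_AZ\ \leq\ b\,\frac{\varphi}{w}\deg_\Delta Z. \]
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b) we use a covering argument of the kind that gives Macbeath's presentation of a group acting on a simply connected space \cite{Mac}. The open convex sets $V_m=m-Q$, for $m\in\ZZ^n$, cover $\RR^n$. Call a set of lattice points \emph{close} if the corresponding $V_m$ have a common point $y$, that is, if the set lies in $y+Q$. A close set has a lattice translate inside $A$. Indeed, $(b-1)Q-y$ contains a translate of $Q$, hence a lattice point $p$, and $p+y+Q\subset bQ$.

Since $\RR^n$ is connected, any two lattice points are joined by a chain of close pairs. This proves (a). Moreover, $V_m$ meets the connected set $(b-1)Q$ if and only if $m\in A$. So any two points of $A$ are joined by such a chain inside $A$.

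In (b), the equations clearly hold on $\iota_A(\TT^n)$. Conversely, let $(\xi_a)_{a\in A}$ be a solution with non-zero coordinates. Then $\xi_a/\xi_{a'}$ depends only on $a-a'$; call it $\chi(a-a')$. By the above, $\chi(m-m')$ is defined for all close pairs, and
\[ \chi(m-m')\chi(m'-m'')=\chi(m-m'') \]
for all close triples. This is a \v{C}ech $1$-cocycle with constant coefficients for the covering $(V_m)$. As $\RR^n$ is simply connected and the $V_m$ are connected, there are non-zero scalars $\Psi(m)$, $m\in\ZZ^n$, with $\Psi(m)/\Psi(m')=\chi(m-m')$ for all close pairs. For fixed $v\in\ZZ^n$, the function $m\mapsto\Psi(m+v)/\Psi(m)$ takes equal values on close pairs, so it is constant. Hence $\Psi(m)=\Psi(0)x^m$ for some $x\in\TT^n$. Likewise $a\mapsto\xi_a/\Psi(a)$ takes equal values on close pairs in $A$, so it is constant. Thus $(\xi_a)=\iota_A(x)$.

The second inequality in (c) follows from $A\subset bQ$. For the first, note that for each $y\in(b-1)Q$ the set $y+Q$ contains a point of $A$. Therefore
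\[ h_A(u)\geq(b-1)h_Q(u)-h_{-Q}(u)\qquad\text{for all }u. \]
It is classical that a convex body $B\subset\RR^n$ with centroid $0$ satisfies $-B\subset nB$. Hence $\deg_{-Q}Z\leq n\deg_QZ$, and summing over the punctures gives $\deg_AZ\geq(b-1-n)\deg_QZ$.
\end{proof}

\section{Toric varieties and differential forms}\label{forms}

Let $f$ be non-degenerate, write $X=U(f)$, and put
\[ \Omega=\frac1f\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}. \]
By a theorem of Khovanski\u{\i} \cite{Kho}, there is a smooth projective toric variety $Y\supset\TT^n$, with boundary $D$, in which the closure $\bar X$ of $X$ is smooth and $\bar X+D$ has simple normal crossings. Along the component of $D$ with primitive ray generator $v$, the form $x^m\Omega$ has order
\begin{equation}\label{order}
\langle m,v\rangle-\min_{m'\in\Delta}\langle m',v\rangle-1.
\end{equation}
The following consequences are standard.

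\begin{lemma}\label{logforms}
\begin{itemize}
\item[\emph{(a)}] For $m\in\Delta^\circ\cap\ZZ^n$, the residue of $x^m\Omega$ is a non-zero regular $(n-1)$-form on $\bar X$.
\item[\emph{(b)}] Let $\Phi:M\dashrightarrow\TT^n$ be a dominant rational map from a smooth $n$-dimensional variety, and let $E\subset M$ be a prime divisor. Then $\ord_E\Phi^*(x^m\Omega)\geq-1$ for all $m\in\Delta\cap\ZZ^n$.
\item[\emph{(c)}] If moreover $\Phi$ sends the generic point of $E$ to a point of $\TT^n$ other than the generic point of $X$, then $\ord_E\Phi^*\Omega\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{order}), the polar divisor of $x^m\Omega$ is $\bar X$ if $m\in\Delta^\circ$, which gives (a). It is at most $\bar X+D$ if $m\in\Delta$, so that $x^m\Omega$ is then a logarithmic form on $Y$. The map $M\dashrightarrow Y$ is defined at the generic point of $E$, and logarithmic forms pull back to logarithmic forms. This gives (b).

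In (c) there is nothing to prove unless $\Phi(E)\subset X$. Near a general point of $\Phi(E)$, write $\Omega=(df/f)\wedge\beta$ with $\beta$ regular, as we may because $X$ is smooth. The residue of $\Phi^*\Omega$ along $E$ is $\ord_E(f\circ\Phi)\cdot(\Phi|_E)^*\beta$. It vanishes because $\dim\Phi(E)<n-1$.
\end{proof}

\section{Dependent sets of points}\label{points}

A small set of points that imposes dependent conditions on forms of high degree tends to lie on a curve of low degree. See \cite{BCD,Ban,HKM} for results of this type; the last paper also exploits, as we shall, that the points are Galois conjugate. We need a version with explicit constants.

Let $S\subset\PP^N$ be a set of $c$ points, over an algebraically closed field of characteristic zero. Let $H_S$ be its Hilbert function and put $a_i=H_S(i)-H_S(i-1)$. Then $a_0=1$ and $\sum a_i=c$, and $a_{i+1}\geq1$ as long as $H_S(i)<c$. We use two known facts.
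\begin{itemize}
\item (Macaulay's growth bound.) If $a_i\leq i$, then $a_{i+1}\leq a_i$.
\item (Bigatti, Geramita and Migliore \cite[Theorem~3.6]{BGM}; see also \cite{AM}.) If $a_t=a_{t+1}=s$ with $1\leq s\leq t$, then the forms of degree at most $t$ that vanish on $S$ generate the saturated ideal of a one-dimensional scheme of degree $s$, and this ideal is $t$-regular. The scheme may have isolated points.
\end{itemize}

\begin{lemma}\label{findcurve}
Suppose that $H_S(j)<c$ for an integer $j\geq9\sqrt c$. Then there is a $t\geq2$ such that the scheme $V$ defined by the forms of degree at most $t$ vanishing on $S$ is one-dimensional, has degree at most $4c/(3j)$, and has a one-dimensional irreducible component that meets $S$.
\end{lemma}

\begin{proof}
Let $\tau\geq1$ be the least index with $a_\tau\leq\tau$. Then $c\geq1+2+\dots+\tau$, so $\tau<\sqrt{2c}<j/6$. From index $\tau$ on, the $a_i$ do not increase. The $\tau+1$ numbers $a_{j-\tau+1},\dots,a_{j+1}$ therefore form a non-increasing sequence in $\{1,\dots,\tau\}$. Hence $a_t=a_{t+1}=s$ for some $t$ with $j-\tau<t\leq j$, and $1\leq s\leq\tau<t$. So $V$ is one-dimensional of degree $s$, and its ideal is $t$-regular.

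For all $i\leq t+1$ we have $a_i\geq\min\{i+1,s\}$. Thus
\[ c\geq s(t+2)-\frac{s(s-1)}2>s\Bigl(j-\frac{3\tau}2\Bigr)>\frac34\,sj, \]
which is the bound on the degree. If no one-dimensional component of $V$ met $S$, then all points of $S$ would be isolated in $V$, and $H^0(\mathcal O_V(t))\to H^0(\mathcal O_S(t))$ would be surjective. By regularity, so is $H^0(\mathcal O_{\PP^N}(t))\to H^0(\mathcal O_V(t))$. This would give $H_S(t)=c$, which is impossible because $t\leq j$.
\end{proof}

\section{The lattice width as a lower bound}\label{lower}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $X=U(f)$ and $c=\cg(X)$. The inequality $w-n+1\leq\gamma(\Delta)$ holds because $d_k(\Delta)\geq w$, and $c\leq\irr(X)\leq w$ by Lemma~\ref{monomial}. It remains to show that $c\geq\gamma(\Delta)$.

We use the usual description of $c$ by covering families, see \cite[Section~1]{BDELU} and \cite{BCFS}. There are smooth projective varieties $B$ and $\mathcal C$, of dimensions $n-2$ and $n-1$, and generically finite surjective morphisms
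\[ \bar X\longleftarrow\mathcal C\longrightarrow B\times\PP^1, \]
the one on the right having degree $c$. Conversely, in any diagram of this shape the map on the right has degree at least $c$, since the curves lying over the lines $\{b\}\times\PP^1$ sweep out $\bar X$.

Let $F=\CC(B\times\PP^1)$ and $L=\CC(\mathcal C)$. Call a closed point of $\TT^n_F$ \emph{dominant} if its image in $\TT^n$ is the generic point of $X$. The residue field of such a point is finite over both $F$ and $\CC(X)$, so it yields a diagram as above. Hence
\begin{equation}\label{minimal}
\text{every dominant point has degree at least $c$ over $F$.}
\end{equation}
The inclusion $\CC(X)\subset L$ defines a dominant point $P$ with residue field inside $L$. By (\ref{minimal}) its residue field is all of $L$. Let $S\subset\TT^n(\bar F)$ be the corresponding Galois orbit, which has $c$ points.

\medskip\noindent\emph{Step 1: the interior monomials do not separate $S$.}
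This is the trace argument of \cite{LP,BCD}. Let $\eta$ be a non-zero rational $(n-1)$-form on $B\times\PP^1$. The residue of $\Omega$ pulls back to a form $\alpha\eta$ on $\mathcal C$, with $\alpha\in L\setminus\{0\}$. For $m\in\Delta^\circ\cap\ZZ^n$, the form $x^m\alpha\eta$ is regular by Lemma~\ref{logforms}(a). Its trace $\operatorname{Tr}_{L/F}(x^m\alpha)\eta$ is a regular form of top degree on $B\times\PP^1$, so it is zero. Therefore these monomials do not span $L$ over $F$. Equivalently, they do not span the space $L\otimes_F\bar F$ of all functions $S\to\bar F$.

\medskip\noindent\emph{Step 2: a curve through $S$.}
Put
\[ j=\lceil9\sqrt w\,\rceil\leq10\sqrt w,\qquad b=\frac w{j\varphi}\geq\frac{\sqrt w}{10\varphi}\geq4(n+1), \]
and let $A=A_b=\frac1j\Delta^\circ\cap\ZZ^n$. A sum of $j$ elements of $A$ lies in $\Delta^\circ$. By Step~1, the set $\iota_A(S)$ thus imposes dependent conditions on forms of degree $j$. As $j\geq9\sqrt c$, Lemma~\ref{findcurve} applies and gives a scheme $V$, which is stable under $\operatorname{Gal}(\bar F/F)$.

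Since $t\geq2$, the quadrics of Lemma~\ref{embedding}(b) vanish on $V$. So the one-dimensional components of $V$ that meet $\iota_A(S)$ are the closures of $\iota_A(Z_1),\dots,\iota_A(Z_l)$, for certain irreducible curves $Z_i\subset\TT^n_{\bar F}$, and $l\geq1$. By Lemma~\ref{embedding}(c),
\[ \deg_AZ_i\geq\Bigl(1-\frac{n+1}b\Bigr)\frac{\deg_\Delta Z_i}j\geq\frac3{4j}\deg_\Delta Z_i. \]
Comparing with $\deg V\leq4c/(3j)$, we obtain
\[ \sum_i\deg_\Delta Z_i\leq\frac{16}9\,c<2c\leq2w. \]
Each term is at least $w$ by Lemma~\ref{balanced}(a), so $l=1$. The curve $Z=Z_1$ is then Galois stable. Hence it is defined over $F$, and since it meets $S$ it contains $P$. Its degree $e=\deg_\Delta Z$ satisfies
\begin{equation}\label{rough}
w\leq e<2c\leq2w.
\end{equation}
Let $g$ be the genus of $\tilde Z$, and let $u_1,\dots,u_r$ be the vectors attached to its punctures over $\bar F$. By Lemma~\ref{balanced}(b) we have $r\leq n+1$.

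\medskip\noindent\emph{Step 3: $Z$ has small genus and does not lie on $X$.}
Now use the smaller set $A_2$. By Lemma~\ref{embedding} and (\ref{rough}), the map $\iota_{A_2}$ embeds $Z$ as a curve of degree at most $2\varphi e/w<4\varphi$. Projecting birationally to a plane, we see that
\begin{equation}\label{genus}
g<8\varphi^2.
\end{equation}
Spread $Z$ out to a family of curves in $\TT^n$ over an open subset of $B\times\PP^1$. Its general member is irreducible, of gonality less than $4\varphi$. Since $P\in Z$, the closure of the union of these curves contains $X$. If $f$ vanished on $Z$, they would cover $X$, and so $c<4\varphi$. This contradicts $c>w/2$.

The closure of the union is irreducible and strictly contains the hypersurface $X$, so it is $\TT^n$. In other words, if $M$ is a smooth family over an open subset of $B\times\PP^1$ with generic fibre $\tilde Z$, then the natural map $\Phi:M\dashrightarrow\TT^n$ is dominant. Note that $\dim M=n$.

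\medskip\noindent\emph{Step 4: counting poles.}
Write $\Phi^*\Omega=\theta\wedge\eta$, where $\theta$ is a non-zero rational $1$-form on the curve $\tilde Z$ over $F$. A closed point $q$ of $\tilde Z$ is the generic point of a prime divisor of $M$, and $\ord_q\theta$ is the order of $\Phi^*\Omega$ along that divisor. Lemma~\ref{logforms} gives the following bounds.
\begin{itemize}
\item If $q$ is a puncture, then $\ord_q\theta\geq h_\Delta(u_q)-1$. Indeed, apply part (b) to a vertex $m$ of $\Delta$ that maximizes $\langle m,u_q\rangle$.
\item If $q$ lies over a dominant point of $\TT^n_F$, then $\ord_q\theta\geq-1$, again by (b).
\item At all other points $\ord_q\theta\geq0$, by (c).
\end{itemize}
The points of the second kind are zeros of $f|_Z$. At a puncture we have $\ord_qf\geq-h_\Delta(u_q)$, so the zeros of $f|_Z$ away from the punctures have total degree at most $e<2c$. By (\ref{minimal}), there is room for only one point of the second kind. It must lie over $P$, so its degree is a multiple of $c$, and hence equals $c$. Summing over all points, with their degrees, we get
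\begin{equation}\label{key}
2g-2\geq e-r-c.
\end{equation}

\noindent\emph{Step 5: $Z$ is rational.}
From (\ref{genus}), (\ref{key}) and $r\leq n+1$ we deduce
\[ e\leq c+r+2g-2<w+n+16\varphi^2<\Bigl(1+\frac1n\Bigr)w, \]
where the last step uses $w\geq W_n$. So Lemma~\ref{balanced}(c) applies. In particular there is an $m\in\ZZ^n$ with $\langle m,u_1\rangle=1$ and $\langle m,u_i\rangle=0$ for $1<i<r$. Then $\langle m,u_r\rangle=-1$, so the function $x^m$ has a single, simple pole on $\tilde Z$. Thus $g=0$. With $k=r-1\in\{1,\dots,n\}$, inequality (\ref{key}) and Lemma~\ref{balanced}(c) now give
\begin{equation}\label{final}
c\geq e-k+1\geq d_k(\Delta)-k+1\geq\gamma(\Delta),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Part (a) follows from Theorem~\ref{main} and Lemma~\ref{upperfour}.

For (b), first note that $d_2(\Delta)\geq w+n$ implies $d_k(\Delta)-k+1>w$ for $2\leq k\leq n$, so that the minimum is indeed attained only at $k=1$. Whenever this is the case, $\gamma(\Delta)=w$, and Theorem~\ref{main} gives $c=\irr(X)=w$.

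Let $\psi:X\dashrightarrow\PP^{n-1}$ be dominant of degree $w$. Since $\PP^{n-1}$ is birational to $\PP^{n-2}\times\PP^1$, we can run the proof above with $L=\CC(X)$ and $F=\psi^*\CC(\PP^{n-1})$. Equality holds throughout (\ref{final}), which forces $k=1$ and $e=w$. So $Z$ has two punctures, with vectors $\pm u$, where $u$ is primitive and $h_\Delta(u)+h_\Delta(-u)=w$. If $\langle m,u\rangle=0$, then $x^m$ has no poles on $\tilde Z$, so it is a constant in $F$. Evaluating at $P$ shows that the element $x^m$ of $L$ belongs to $F$. By Lemma~\ref{monomial}, $L$ has degree $w$ over the field generated by these monomials. That field is therefore $F$, which is the assertion.
\end{proof}

\begin{corollary}
Let $f$ be non-degenerate. The conclusions of Theorem~\ref{exact}(b) hold in each of the following cases:
\begin{itemize}
\item $\Delta$ is centrally symmetric and $\lw(\Delta)\geq W_n$;
\item $\Delta=l\Delta_0$ for an integer $l\geq W_n$ and a lattice polytope $\Delta_0$ that no surjective affine map $\ZZ^n\to\ZZ^2$ sends onto $\lw(\Delta_0)\Sigma_2$.
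\end{itemize}
\end{corollary}

\begin{proof}
A projection of a polytope into $d\Sigma_2$ gives three non-constant integral affine functions that are non-negative on the polytope and have sum $d$. In the first case, each of them is at least $w/2$ at the centre of $\Delta$. Hence $d_2(\Delta)\geq3w/2\geq w+n$.

In the second case, suppose that $\Delta_0$ projects into $d\Sigma_2$ with $d=\lw(\Delta_0)$. Then each of the three functions attains the value $d$ on $\Delta_0$, so the image is all of $d\Sigma_2$, which is excluded. Thus $d_2(\Delta_0)>\lw(\Delta_0)$, and $d_2(\Delta)=l\,d_2(\Delta_0)\geq w+l\geq w+n$.
\end{proof}

The exception in the second case is genuine: if $\Delta_0$ does project onto $\lw(\Delta_0)\Sigma_2$, then $\cg(U(f))<w$ by Lemma~\ref{upperfour}. It is the counterpart of the triangles $d\Sigma_2$ in Theorem~\ref{curves}.

\section{Polytopes of small lattice width}\label{small}

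The inequality $\gamma(\Delta)\leq\cg(U(f))$ needs some lower bound on the width. Indeed, $\gamma(2\Upsilon)=4$, whereas the corresponding curves are trigonal. For the weaker inequality we know of no exception.

\begin{conjecture}\label{conj}
Every non-degenerate $f$ satisfies $\cg(U(f))\geq\lw(\Delta)-n+1$.
\end{conjecture}

This holds for $n=2$ by Theorem~\ref{curves}, for $\Delta=d\Sigma_n$ by \cite{BDELU}, and for $w\geq W_n$ by Theorem~\ref{main}. It is trivial for $w\leq n$.

It also holds for $w=n+1$, by the usual construction of pluricanonical forms on toric hypersurfaces (see \cite{Bat}). Namely, the centroid $z$ of $\Delta$ satisfies $\langle z,v\rangle-\min_{m\in\Delta}\langle m,v\rangle\geq w/(n+1)=1$ for all non-zero $v\in\ZZ^n$. Choose $l\geq1$ with $lz\in\ZZ^n$. By (\ref{order}), the form $x^{lz}\Omega^{\otimes l}$ has no poles along $D$, so it induces a non-zero section of $lK_{\bar X}$. Thus $U(f)$ is not uniruled, and its covering gonality is at least $2$.

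For $n\geq3$ and $n+2\leq w<W_n$, Conjecture~\ref{conj} remains open. Better estimates in Sections~\ref{shrunken} and~\ref{points} would lower $W_n$, but they cannot close the gap for all $n$. Codenotti and Santos \cite{CS} constructed lattice polytopes without interior lattice points whose lattice width exceeds $n+1$, and for those Step~1 of our proof gives no information.

\end{document}
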